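\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Optimal stretching without curvature]{Optimal stretching for lattice points without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We stretch a concave curve in the coordinate directions, preserving area, so as to enclose the most first-quadrant lattice points. The optimal stretch of every strictly concave curve is shown to be asymptotically balanced, with no assumption on smoothness or curvature. Strict concavity is also necessary for the usual two-term formula for the maximal count, and for symmetric curves it is necessary for balancing itself. In higher dimensions we prove balancing for all coordinate-symmetric convex bodies without facets, which answers a question of Guo and Jiang.

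For curves containing line segments we find the correct second term. For right triangles the limit set of optimal slopes is exactly $\{p/q : |\sqrt p-\sqrt q|<1\}$, which solves problems of Laugesen--Liu and Marshall--Steinerberger. For $p$-ellipses with $p>3$ we improve the rate of balancing from $r^{-1/2p}$ to $r^{-1/6}$. Lastly, the stretch factors minimizing the energy levels of a planar harmonic oscillator are shown to cluster everywhere.
\end{abstract}

\maketitle

\section{\bf Introduction}

Which concave curves become balanced when stretched to capture as many lattice points as possible? Take a concave decreasing curve $\Gamma$ joining $(0,L)$ to $(L,0)$. Scale it by $r/s$ horizontally and by $rs$ vertically, and let $N(r,s)$ count the positive-integer lattice points on or below the new curve. The enclosed area does not depend on $s$. One asks whether the set $S(r)$ of maximizing stretch factors $s$ tends to $1$ as $r\to\infty$.

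Antunes and Freitas \cite{AF} proved that it does for the circle. Laugesen and Liu \cite[Theorems 3 and 4]{LL} proved
\begin{equation}\label{eq:LL}
S(r)\to 1 \qquad\text{and}\qquad \max_{s>0}N(r,s)=r^2\area(\Gamma)-rL+o(r),
\end{equation}
with power rates, for piecewise $C^2$ curves whose second derivative is negative, piecewise monotonic, and not too degenerate at the intercepts. Ariturk and Laugesen \cite{AL} treated convex curves. In $\R^d$, balancing was proved by Marshall \cite{M} for smooth bodies with positive Gauss curvature, by Guo and Wang \cite{GW} for model bodies of finite type, and by Guo and Jiang \cite{GJ} for all smooth bodies of finite type. Guo and Jiang ask whether it persists for infinite type \cite[Remark 1.2]{GJ}.

Balancing fails for a straight line. Marshall and Steinerberger \cite{MS} showed that infinitely many right triangles are optimal for arbitrarily large areas. They ask for the exact limit set, as do Laugesen and Liu, and they ask what happens for polygons and other curves containing segments \cite[Section 2.6]{MS}.

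This paper shows that line segments are the only obstruction. By Theorem~\ref{th:main}, conclusion \eqref{eq:LL} holds \emph{if and only if} $\Gamma$ is strictly concave. Theorem~\ref{th:dim} is the corresponding result in every dimension. No rate of convergence is possible in this generality (Proposition~\ref{pr:norate}).

Theorem~\ref{th:general} gives the second term of the maximal count for an arbitrary concave curve. From it we deduce that a symmetric curve satisfies $S(r)\to1$ exactly when it is strictly concave (Theorem~\ref{th:converse}). This last equivalence can fail without symmetry (Example~\ref{ex:segment}). Theorem~\ref{th:triangle} determines the limit set for triangles.

For the $p$-ellipses with $p>3$, the rate obtained in \cite{LL} (and in \cite{GJ}, for even $p$) is $O(r^{-1/2p})$, which deteriorates as $p$ grows. Theorem~\ref{th:pellipse} improves it to $O(r^{-1/6})$.

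Our overall scheme is that of Antunes and Freitas: first confine the stretch factor to a compact set, and then apply a two-term counting estimate. The main new tool is Proposition~\ref{pr:counting}, an estimate that stays valid while the slope of a segment passes through a rational value. The idea of aligning the oscillations of different rational slopes by Diophantine approximation comes from \cite{MS}.

\subsection*{Spectral motivations and results}
For ellipses, the lattice problem amounts to optimizing high eigenvalues of the Laplacian among rectangles of given area. See \cite{AF,BBG} for the Dirichlet and Neumann cases, and \cite{BG,GL} for higher dimensions. Laugesen and Liu posed the analogous problem for the harmonic oscillator $-\Delta+(sx)^2+(y/s)^2$, and suggested that the parameter minimizing the $n$-th eigenvalue has infinitely many cluster values. Larson \cite{La} proved convergence to $s=1$ for Riesz means of order greater than $1$, and conjectured an infinite cluster set for orders between $0$ and $1$. Theorem~\ref{th:oscillator} settles the original problem, of order $0$: every value is a cluster value.

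\subsection*{Open problems}
We do not determine the best rate of balancing for smooth curves, even for the circle, where deeper exponential sum estimates give an exponent slightly better than $1/6$ (see \cite[Section 5]{LL}). Also, our criterion for $S(r)\to1$ in Theorem~\ref{th:general}(c) leaves a borderline case undecided for nonsymmetric curves with a segment of rational slope.

\section{\bf Assumptions and definitions}\label{sec:defs}

Throughout, $\Gamma$ is the graph of a continuous, concave, strictly decreasing function $f$ on $[0,L]$, with $f(0)=L$ and $f(L)=0$. It is \emph{strictly concave} if it contains no line segment, and \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$. Write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$, and
\[
N(r,s)=\#\{(j,k)\in\N^2 : j\le rL/s,\ k\le rsf(js/r)\}.
\]
Define $\mathcal N(r,s)$ likewise with $\Z_+$ in place of $\N$. Let $S(r)$ be the set of $s>0$ maximizing $N(r,s)$, and $\mathcal S(r)$ the set minimizing $\mathcal N(r,s)$. The \emph{limit set} $S(\infty)$ consists of all limits in $[0,\infty]$ of sequences $s_n\in S(r_n)$ with $r_n\to\infty$. Thus $S(r)\to1$ means $S(\infty)=\{1\}$.

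The fractional part of $x$ is $\{x\}$, and $\psi(x)=\{x\}-1/2$ is the sawtooth function. Note that $-\psi$ is right continuous and upper semicontinuous. If $v$ is absolutely continuous on $[0,\infty)$ with bounded support, then the Euler--Maclaurin formula says
\begin{equation}\label{eq:EM}
\sum_{j\ge1}v(j/\rho)=\rho\int_0^\infty v\ud t-\frac{v(0)}2+\int_0^\infty v'(t)\psi(\rho t)\ud t ,\qquad \rho>0 .
\end{equation}
The last integral tends to $0$ as $\rho\to\infty$, as one sees by approximating $v'$ in $L^1$ with step functions.

\subsection*{Convex bodies}
Let $K\subset\R^d$, $d\ge2$, be a compact convex set with nonempty interior that is symmetric in each coordinate hyperplane. Let $V$ be the volume of $K_+=K\cap[0,\infty)^d$. We assume $K$ is \emph{balanced}, meaning the $d$ sets $K_+\cap\{x_i=0\}$ have the same $(d-1)$-volume $L$. This can always be arranged by a preliminary stretch. A \emph{facet} of $K$ is a face of dimension $d-1$.

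A \emph{stretch} is a positive diagonal matrix $A=\operatorname{diag}(a_1,\dots,a_d)$ of determinant $1$. Put
\[
N(r,A)=\#(\N^d\cap rAK),\qquad \mathcal N(r,A)=\#(\Z_+^d\cap rAK).
\]
These counts are nonnegative integers and $N(r,A)\le r^dV$. Hence the set $S(r)$ of stretches maximizing $N$ and the set $\mathcal S(r)$ of stretches minimizing $\mathcal N$ are nonempty.

\subsection*{Line segments}
Let $I$ range over the maximal line segments in $\Gamma$, of which there are at most countably many. Suppose $I$ lies on the line $x/X_I+y/Y_I=1$, so that its slope is $-m_I=-Y_I/X_I$. We parametrize $I$ by
\[
z=x/X_I-y/Y_I
\]
and write $\langle\,\cdot\,\rangle_I$ for the average over $I$ with respect to $z$. Let $w_I$ be the geometric mean of the width and height of $I$. Then $\sum_I w_I\le L$ by Cauchy--Schwarz.

Call $I$ \emph{resonant} at $\sigma>0$ if $\sigma^2m_I$ is rational, say $\sigma^2m_I=p/q$ in lowest terms. In that case let
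\[
\ell_I=\frac{w_I}{\sqrt{pq}}=\frac{\text{width of }I}{\sigma q}=\frac{\sigma\cdot(\text{height of }I)}{p},\qquad \omega_I=\sqrt{pqX_IY_I}.
\]
Summing over the segments resonant at $\sigma$, we define for $r,t\in\R$
\[
P(\sigma)=\sum_I\ell_I,\qquad R_\sigma(r,t)=-\sum_I\ell_I\big\langle\psi\big(\omega_I(r-tz)\big)\big\rangle_I .
\]
The parameter $t$ will describe a slight tilting of the segments. Finally, define the \emph{cost} and \emph{gain} of the stretch factor $\sigma$ by
\[
c(\sigma)=\frac L2(\sigma+\sigma^{-1}-2),\qquad G(r,\sigma)=\sup_{t\in\R}R_\sigma(r,t)-c(\sigma).
\]

\section{\bf Main results}

\begin{theorem}[Optimal strictly concave curve is asymptotically balanced]\label{th:main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is strictly concave;
\item[(ii)] $\max_{s>0}N(r,s)=r^2\area(\Gamma)-rL+o(r)$;
\item[(iii)] $\min_{s>0}\mathcal N(r,s)=r^2\area(\Gamma)+rL+o(r)$.
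\end{enumerate}
When they hold, $S(r)\to1$ and $\mathcal S(r)\to1$ as $r\to\infty$.
\end{theorem}

Reflecting $\Gamma$ into all four quadrants shows this is the case $d=2$ of the next theorem.

\begin{theorem}[Optimal convex body is asymptotically balanced]\label{th:dim}
The following are equivalent:
\begin{enumerate}
\item[(i)] $K$ has no facet;
\item[(ii)] $\max_A N(r,A)=r^dV-\frac d2Lr^{d-1}+o(r^{d-1})$;
\item[(iii)] $\min_A\mathcal N(r,A)=r^dV+\frac d2Lr^{d-1}+o(r^{d-1})$.
\end{enumerate}
When they hold, $S(r)\to\Id$ and $\mathcal S(r)\to\Id$ as $r\to\infty$.
\end{theorem}

The proof is in Section~\ref{sec:dim}. The convergence can be arbitrarily slow.

\begin{proposition}[No universal rate]\label{pr:norate}
Given a positive function $\e(r)\to0$, there exist a strictly concave curve $\Gamma$ and radii $r_n\to\infty$ such that $|s-1|>\e(r_n)$ for all $s\in S(r_n)$.
\end{proposition}

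\subsection*{Curves containing line segments}

\begin{theorem}[Maximal count for an arbitrary concave curve]\label{th:general}\

\noindent (a) As $r\to\infty$,
\[
\max_{s>0}N(r,s)=r^2\area(\Gamma)-rL+r\sup_{\sigma>0}G(r,\sigma)+o(r).
\]

\noindent (b) The limit set $S(\infty)$ is contained in $\{\sigma : P(\sigma)\ge2c(\sigma)\}$. This is a subset of $[1/2,2]$ that can accumulate only at $1$.

\noindent (c) Let $\gamma(\sigma)=\inf_{r\in\R}\big(G(r,1)-G(r,\sigma)\big)$. If $\gamma(\sigma)>0$ for all $\sigma\ne1$, then $S(r)\to1$. If $\gamma(\sigma)<0$ for some $\sigma$, then $S(r)\not\to1$.
\end{theorem}

Part (b) improves on the interval $[1/4,4]$ in \cite[Theorem 2]{LL}. Part (c) leads to a converse for the balancing property alone.

\begin{theorem}[Balancing forces strict concavity]\label{th:converse}
Assume either that $\Gamma$ is symmetric or that it has no segment of rational slope. Then $S(r)\to1$ if and only if $\Gamma$ is strictly concave.
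\end{theorem}

These last three results are proved in Section~\ref{sec:general}.

\begin{example}[A balancing curve with a segment]\label{ex:segment}
Take the segment $I$ from $(0.8,0.7)$ to $(0.805,0.695)$, and complete it with strictly concave arcs to a concave curve from $(0,1)$ to $(1,0)$. On $I$ the parameter $z$ runs over $[z_0,1.1z_0]$, where $z_0=1/15$. Let $\sigma=1$. Given $r$, choose $t\le0$ with $\omega_I|t|z_0<1$ and $\omega_I(r-tz_0)\in\Z$. Then $\{\omega_I(r-tz)\}\le0.1$ on $I$, and so $G(r,1)\ge0.4w_I$. For $\sigma\ne1$ we have $G(r,\sigma)\le w_I/(2\sqrt2)<0.36w_I$. Hence $S(r)\to1$ by Theorem~\ref{th:general}(c).
\end{example}

\subsection*{Optimal $p$-ellipses}
The $1$-ellipses cut out right triangles in the first quadrant.

\begin{theorem}[Limit set for right triangles]\label{th:triangle}
If $\Gamma$ is the segment $x+y=1$, then
\[
S(\infty)=\big\{\sqrt{p/q} : p,q\in\N,\ |\sqrt p-\sqrt q|<1\big\}.
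\]
Each member of this set belongs to $S(r)$ for arbitrarily large $r$.
\end{theorem}

For example, $\sqrt2\in S(\infty)$, as was suspected in \cite[Section 9]{LL}, and the largest member is $\sqrt3$. The theorem gives the number theoretic characterization requested after \cite[Conjecture 15]{LL}. It also answers the first two open problems in \cite{MS}: in their notation, $S=\widetilde S=\Lambda$. The proof is in Section~\ref{sec:triangle}.

\begin{theorem}[Rate of balancing for $p$-ellipses]\label{th:pellipse}
Let $3<p<\infty$ and let $\Gamma$ be the curve $x^p+y^p=1$. Then
\[
S(r)\subset\big[1-O(r^{-1/6}),1+O(r^{-1/6})\big],
\]
and there is a constant $C_p>0$ such that
\[
\max_{s>0}N(r,s)=r^2\area(\Gamma)-r+C_pr^{1-1/p}+O(r^{2/3}).
\]
\end{theorem}

Together with \cite[Example 5]{LL}, this gives the exponent $1/6$ for all $1<p<\infty$. It also shows that the error term $O(r^{1-1/p})$ found there for the maximal count is sharp when $p>3$. See Section~\ref{sec:pellipse} for the proof.

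\subsection*{Harmonic oscillators}
The spectrum of $-\Delta+(sx)^2+(y/s)^2$ on $\R^2$ is unchanged by $s\mapsto1/s$, and so we may take $s\ge1$.

\begin{theorem}[Optimal oscillators cluster everywhere]\label{th:oscillator}
For each $n$, let $s(n)\ge1$ be any value minimizing the $n$-th eigenvalue. Then every point of $[1,\infty]$ is a cluster point of the sequence $s(n)$.
\end{theorem}

The proof is in Section~\ref{sec:oscillator}.

\section{\bf Proof of Theorem~\ref{th:main} and Theorem~\ref{th:dim}}\label{sec:dim}

Let $h(\xi)=\max_{x\in K}x\cdot\xi$. For a unit vector $u$, let $v_u(t)$ be the $(d-1)$-volume of $K\cap\{x\cdot u=t\}$. This function is even, and by Brunn's theorem $v_u^{1/(d-1)}$ is concave and continuous on $[-h(u),h(u)]$. Hence $v_u$ is nonincreasing and absolutely continuous on $[0,h(u)]$. The endpoint value $F(u)=v_u(h(u))$ is the volume of the facet with outer normal $u$, or is zero if no such facet exists. Put $F(\xi)=F(\xi/|\xi|)$.

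The first lemma extends bounds in \cite{LL,GW} to nonsmooth bodies. It applies to every curve $\Gamma$, since $\Gamma$ has no horizontal or vertical segment.

\begin{lemma}[Uniform bound on optimal stretches]\label{le:bounded}
If no facet of $K$ is perpendicular to a coordinate axis, then $S(r)$ and $\mathcal S(r)$ lie in a fixed compact set of stretches for all large $r$.
\end{lemma}

\begin{proof}
Fix $i$, and let $v(t)$ be the volume of $K_+\cap\{x_i=t\}$. By hypothesis $v$ is absolutely continuous on $[0,\infty)$, with $\int v=V$ and $\int|v'|=v(0)=L$. The function $B(\rho)=\int_0^\infty v'(t)\psi(\rho t)\ud t$ is continuous for $\rho>0$, and $|B(\rho)|<L/2$ because $|\psi|<1/2$ almost everywhere. It tends to $L/2$ as $\rho\to0$ and to $0$ as $\rho\to\infty$. Hence for some $\kappa>0$,
\[
B(\rho)\le L/2-\kappa\quad\text{when }\rho\ge1/h(e_i),\qquad B(\rho)\ge-L/2+\kappa\quad\text{when }\rho>0 .
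\]

Let $\rho=ra_i$. The slice of $rAK_+$ at $x_i=j$ has volume $r^{d-1}a_i^{-1}v(j/\rho)$. Comparison with unit cubes shows this volume is at least the number of positive-integer points in the slice, and at most the number of nonnegative-integer points. Sum over $j$ using \eqref{eq:EM}. Since $N(r,A)>0$ forces $\rho\ge1/h(e_i)$, we get
\[
N(r,A)\le r^dV-\kappa r^{d-1}a_i^{-1}\quad\text{if }N(r,A)>0,\qquad \mathcal N(r,A)\ge r^dV+\kappa r^{d-1}a_i^{-1}.
\]
At $A=\Id$ both counts equal $r^dV+O(r^{d-1})$. Thus every $a_i^{-1}$ is bounded for an optimal stretch, and $\det A=1$ gives compactness.
\end{proof}

Next we estimate the normalized discrepancy
\[
\Delta(r,A)=r^{1-d}\big(\#(\Z^d\cap rAK)-r^d|K|\big)
\]
by the standard method of smoothing and Poisson summation, as in \cite{M,GJ}. For a single strictly convex body, part (a) below should be regarded as folklore. We need the uniformity in $A$.

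\begin{proposition}[Facets and the discrepancy]\label{pr:disc}\

\noindent (a) If $K$ has no facet, then $\Delta(r,A)\to0$ as $r\to\infty$, uniformly for $A$ in compact sets.

\noindent (b) For every stretch $A$, every nonzero $k\in\Z^d$ and either choice of sign,
\[
\limsup_{r\to\infty}\big(\pm\Delta(r,A)\big)\ge\frac{F(Ak)}{\pi|Ak|}.
\]
\end{proposition}

\begin{proof}
Let $\chi$ be the indicator function of $K$. Integrating by parts in $\widehat\chi(Ru)=2\int_0^{h(u)}v_u(t)\cos(2\pi Rt)\ud t$ gives
\begin{equation}\label{eq:fourier}
\pi R\,\widehat\chi(Ru)=F(u)\sin\big(2\pi Rh(u)\big)-\int_0^{h(u)}v_u'(t)\sin(2\pi Rt)\ud t .
\end{equation}
The right side is bounded uniformly in $R$ and $u$. For fixed $u$ the integral tends to $0$ as $R\to\infty$.

Choose a smooth even $\varphi\ge0$ supported in $K$, with $\int\varphi=1$ and $\widehat\varphi\ge0$. Let $\varphi_\delta(x)=\delta^{-d}\varphi(x/\delta)$. By convexity,
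\[
1_{(r-\delta)K}*\varphi_\delta\le1_{rK}\le1_{(r+\delta)K}*\varphi_\delta .
\]
Poisson summation over $A^{-1}\Z^d$ gives, for fixed $\delta$ and uniformly for $A$ in compact sets,
\begin{equation}\label{eq:sandwich}
\Delta_\delta(r-\delta,A)-d|K|\delta-o(1)\le\Delta(r,A)\le\Delta_\delta(r+\delta,A)+d|K|\delta+o(1),
\end{equation}
where
\[
\Delta_\delta(r,A)=\sum_{k\ne0}r\widehat\chi(rAk)\,\widehat\varphi(\delta Ak).
\]
By \eqref{eq:fourier} and the rapid decay of $\widehat\varphi$, this series has a summable majorant independent of $r$ and of $A$ in a compact set.

Part (a). Here $F=0$. Suppose $u_n\to u$. Then $h(u_n)\to h(u)$, and $v_{u_n}\to v_u$ pointwise on $[0,h(u))$. Derivatives of convergent concave functions converge almost everywhere, and so $v_{u_n}'\to v_u'$ almost everywhere on $(0,\infty)$. Also
\[
\int_0^\infty|v_{u_n}'|\ud t=v_{u_n}(0)\to v_u(0)=\int_0^\infty|v_u'|\ud t .
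\]
By Scheff\'e's lemma, $v_{u_n}'\to v_u'$ in $L^1$. The family $\{v_u'\}$ is therefore compact in $L^1$, and so the integral in \eqref{eq:fourier} tends to $0$ uniformly in $u$. Hence $\Delta_\delta(r,A)\to0$ uniformly for $A$ in compact sets. Let $r\to\infty$ and then $\delta\to0$ in \eqref{eq:sandwich}.

Part (b). By \eqref{eq:fourier}, $\Delta_\delta(r,A)=T(r)+o(1)$, where
\[
T(r)=\sum_{k\ne0}b_k\sin\big(2\pi rh(Ak)\big),\qquad b_k=\frac{F(Ak)\widehat\varphi(\delta Ak)}{\pi|Ak|}\ge0 .
\]
Since $T$ is odd and uniformly almost periodic, $\limsup_{r\to\infty}(\pm T)=\sup_\R|T|$. The mean value of $T(r)\sin(2\pi rh(Ak))$ is at least $(b_k+b_{-k})/2=b_k$, and so $\sup|T|\ge b_k$. Now let $\delta\to0$ in \eqref{eq:sandwich}.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:dim}}
Let $A$ lie in a compact set. The face of $rAK_+$ in $\{x_i=0\}$ contains $r^{d-1}La_i^{-1}+O(r^{d-2})$ lattice points, and $O(r^{d-2})$ lattice points of $rAK$ have two or more zero coordinates. By symmetry of $K$ it follows that
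\begin{equation}\label{eq:octant}
\begin{split}
N(r,A)&=r^dV+r^{d-1}\Big(2^{-d}\Delta(r,A)-\frac L2\tr A^{-1}\Big)+O(r^{d-2}),\\
\mathcal N(r,A)&=r^dV+r^{d-1}\Big(2^{-d}\Delta(r,A)+\frac L2\tr A^{-1}\Big)+O(r^{d-2}).
\end{split}
\end{equation}
We have $\tr A^{-1}\ge d$, with equality only at $A=\Id$. So if $K$ has no facet, then Lemma~\ref{le:bounded} and Proposition~\ref{pr:disc}(a) yield (ii), (iii) and the convergence of $S(r)$ and $\mathcal S(r)$.

Conversely, suppose $F(u)>0$ for some unit vector $u$. By symmetry we may assume all $u_i\ge0$. For large $Q$ let $k_i=\lceil Qu_i\rceil$. Put $a_i=\lambda Qu_i/k_i$ if $u_i>0$ and $a_i=\lambda$ otherwise, with $\lambda$ chosen to make $\det A=1$. Then $\lambda$ and the $a_i$ equal $1+O(1/Q)$, and $Ak=\lambda Qu$. Since $\sum\log a_i=0$,
\[
\tr A^{-1}=d+O(Q^{-2}),\qquad\text{whereas}\qquad\frac{F(Ak)}{\pi|Ak|}\sim\frac{F(u)}{\pi Q}.
\]
For a large fixed $Q$, Proposition~\ref{pr:disc}(b) and \eqref{eq:octant} show that both (ii) and (iii) fail. \qed

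\section{\bf A two-term counting estimate for arbitrary concave curves}

Define the normalized count
\[
E(r,s)=\frac{N(r,s)-r^2\area(\Gamma)+rL}{r}.
\]
For a triangle and $\tau=0$, the next result is contained in \cite[Lemmas 4 and 5]{MS}.

\begin{proposition}[Two-term counting estimate]\label{pr:counting}
Fix $\sigma>0$. If $r\to\infty$ and $\tau\to0$ in any manner, then
\[
E(r,\sigma e^\tau)=R_\sigma(r,t)-c(\sigma)+o(1),\qquad\text{where }t=r\sinh\tau .
\]
\end{proposition}

\begin{proof}
We work along a sequence of pairs $(r,\tau)$. Write $s=\sigma e^\tau$, $a=r/s$ and $f_r(j)=rsf(j/a)$, with $f$ extended by zero beyond $L$. Since $N(r,s)=\sum_{1\le j\le aL}\lfloor f_r(j)\rfloor$, formula \eqref{eq:EM} gives
\[
N(r,s)=r^2\area(\Gamma)-\frac{rL}2(s+s^{-1})-\sum_{1\le j\le aL}\psi\big(f_r(j)\big)+o(r).
\]
Introduce the block averages
\[
B_M(x)=\frac1M\sum_{i=0}^{M-1}\psi\big(f_r(\lceil ax\rceil+i)\big).
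\]
For each fixed $M$, the preceding formula says
\begin{equation}\label{eq:blocks}
E(r,s)=-c(\sigma)-\frac1\sigma\int_0^LB_M(x)\ud x+o(1).
\end{equation}
Let $J_I$ be the projection of $I$ to the $x$-axis, and let $U$ be the part of $(0,L)$ outside the projections of the resonant segments.

\emph{Step 1: the nonresonant part.} If $f'$ takes the same value at two points, then $f$ is linear between them. Hence for all but countably many $x\in U$, the derivative $f'(x)$ exists and $\alpha=\sigma^2f'(x)$ is irrational. By concavity the one-sided derivatives of $f$ are continuous at such an $x$, and so
\[
f_r(\lceil ax\rceil+i)-f_r(\lceil ax\rceil)\to i\alpha\qquad\text{for each fixed }i .
\]
Given $\e>0$, choose continuous $1$-periodic functions $\psi_-\le\psi\le\psi_+$ whose means lie within $\e$ of zero. By Weyl's theorem, $M^{-1}\sum_{i<M}\psi_\pm(y+i\alpha)$ converges to the mean of $\psi_\pm$ uniformly in $y$. Thus $\limsup_r|B_M(x)|\le2\e$ for all large $M$. Fatou's lemma and dominated convergence now give
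\begin{equation}\label{eq:nonres}
\lim_{M\to\infty}\limsup_{r\to\infty}\int_U|B_M|\ud x=0 .
\end{equation}

\emph{Step 2: a resonant segment.} Suppose $\sigma^2m_I=p/q$ in lowest terms. On $J_I$ define $W(x)=pax+qrsf(x)$. Since $pX_I/\sigma=q\sigma Y_I=\omega_I$, we have
\begin{equation}\label{eq:phase}
W=r\omega_I(\cosh\tau-z\sinh\tau)=\omega_I\big(r-t\,(z-\tanh(\tau/2))\big).
\end{equation}
So $W$ is an affine function of $x$ with slope $o(r)$, and $\lfloor W\rfloor$ has $o(r)$ jumps. Consequently, for $x\in J_I$ outside a set of measure $o(1)$, the interval $[x,x+M/a]$ lies in $J_I$ and $\lfloor W\rfloor$ is constant on it.

If $j/a\in J_I$, then $f_r(j)=(W(j/a)-pj)/q$, and so
\[
\{f_r(j)\}=\Big\{\frac{\lfloor W(j/a)\rfloor-pj}q\Big\}+\frac{\{W(j/a)\}}q .
\]
While $\lfloor W\rfloor$ is constant, the first term on the right has average $(q-1)/2q$ over any $q$ consecutive values of $j$. Hence $|B_M(x)-\psi(W(x))/q|\le q/M+o(1)$ outside the exceptional set, and
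\begin{equation}\label{eq:res}
\limsup_{r\to\infty}\int_{J_I}\big|B_M-\psi(W)/q\big|\ud x\le|J_I|\min\{1,q/M\}.
\end{equation}
Further, $|J_I|/\sigma q=\ell_I$, and the shift of $z$ by $\tanh(\tau/2)$ in \eqref{eq:phase} changes an average over $I$ by $o(1)$. Thus
\[
\frac1{\sigma q}\int_{J_I}\psi(W)\ud x=\ell_I\big\langle\psi(\omega_I(r-tz))\big\rangle_I+o(1).
\]

\emph{Step 3: summation.} All the terms belonging to $I$ are bounded by a constant times $|J_I|$, and $\sum|J_I|\le L$. So we may sum over $I$ under the limits, and the sum of the right sides of \eqref{eq:res} tends to $0$ as $M\to\infty$. The proposition follows from \eqref{eq:blocks} and \eqref{eq:nonres}.
\end{proof}

\begin{lemma}[Properties of the gain]\label{le:gain}\

\noindent (a) $R_\sigma(r,t)\to0$ as $|t|\to\infty$, uniformly in $r$. Further,
\[
-c(\sigma)\le G(r,\sigma)\le G(0,\sigma)=\tfrac12P(\sigma)-c(\sigma).
\]

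\noindent (b) For each $\e>0$, the set $\{\sigma:P(\sigma)\ge\e\}$ is finite.

\noindent (c) For each $r_0\in\R$ there is a sequence $r_n\to\infty$ such that $G(r_n,\sigma)\to G(r_0,\sigma)$ for every $\sigma$.
\end{lemma}

\begin{proof}
Part (a). The sawtooth has a bounded antiderivative, and so each average in $R_\sigma$ is $O(1/|t|)$, with constant depending on the segment. The first claim follows since $\sum\ell_I<\infty$. It gives the lower bound on $G$, while the upper bound holds because $-\psi\le-\psi(0)=1/2$.

Part (b). Choose finitely many segments so that the remaining $w_I$ sum to less than $\e/2$. If $P(\sigma)\ge\e$, then one of the chosen segments is resonant with $\sqrt{pq}\le2L/\e$. This leaves finitely many possibilities for $\sigma$.

Part (c). List as $\omega_1,\omega_2,\dots$ the frequencies arising from all segments and all $\sigma$. By Dirichlet's approximation theorem there is an integer $k_n\ge n$ such that $k_n\omega_i$ is within $\omega_i/n$ of an integer for each $i\le n$. Put $r_n=r_0+k_n+1/n$, so that $\{\omega_i(r_n-r_0)\}\to0$ for each $i$.

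Right continuity of $\psi$ gives $R_\sigma(r_n,t)\to R_\sigma(r_0,t)$ for each $t$, and so $\liminf G(r_n,\sigma)\ge G(r_0,\sigma)$. If $t_n\to t\in\R$, then $\limsup R_\sigma(r_n,t_n)\le R_\sigma(r_0,t)$ by upper semicontinuity and Fatou's lemma. If $|t_n|\to\infty$, then $R_\sigma(r_n,t_n)\to0\le\sup_tR_\sigma(r_0,t)$. Hence $\limsup G(r_n,\sigma)\le G(r_0,\sigma)$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:general}, Theorem~\ref{th:converse} and Proposition~\ref{pr:norate}}\label{sec:general}

\subsection*{Proof of Theorem~\ref{th:general}}
Let $G^*(r)=\sup_\sigma G(r,\sigma)$, and note $G^*(r)\ge G(r,1)\ge0$. Given $\e>0$, Lemma~\ref{le:gain}(a),(b) provide a finite set of $\sigma$ and a bounded set of $t$, both independent of $r$, on which $R_\sigma(r,t)-c(\sigma)$ comes within $\e$ of $G^*(r)$. Therefore $\max_sE(r,s)\ge G^*(r)-o(1)$ by Proposition~\ref{pr:counting}.

Now take $r_n\to\infty$ and $s_n\in S(r_n)$. By Lemma~\ref{le:bounded} we may pass to a subsequence with $s_n\to\sigma\in(0,\infty)$. Proposition~\ref{pr:counting} then gives
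\begin{equation}\label{eq:chain}
G^*(r_n)-o(1)\le E(r_n,s_n)\le G(r_n,\sigma)+o(1)\le G^*(r_n)+o(1),
\end{equation}
which proves (a).

By \eqref{eq:chain} and Lemma~\ref{le:gain}(a), each $\sigma\in S(\infty)$ satisfies $P(\sigma)\ge2c(\sigma)$. The formulas for $\ell_I$ show $P(\sigma)\le L\min\{\sigma,\sigma^{-1}\}$, and so this inequality forces $1/2\le\sigma\le2$. By Lemma~\ref{le:gain}(b) it has finitely many solutions outside any neighborhood of $1$. That proves (b).

By \eqref{eq:chain} again, each $\sigma\in S(\infty)$ has $\gamma(\sigma)\le0$. This gives the first half of (c). If $S(r)\to1$, then \eqref{eq:chain} shows $G(r,\sigma)\le G(r,1)+o(1)$ for every $\sigma$. Lemma~\ref{le:gain}(c) then yields
\begin{equation}\label{eq:necessary}
G(r_0,\sigma)\le G(r_0,1)\qquad\text{for all }r_0\in\R,\ \sigma>0,
\end{equation}
which is the second half. \qed

\subsection*{Proof of Theorem~\ref{th:converse}}
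One direction is Theorem~\ref{th:main}. For the other, assume $\Gamma$ contains a segment. We show \eqref{eq:necessary} fails.

Case (i): no segment has rational slope. Then $R_1=0$ and $G(\,\cdot\,,1)=0$. Take a segment $I$ and a large integer $q$, and let $p=\lceil qm_I\rceil$ and $\sigma^2=p/(qm_I)$. Then $P(\sigma)\ge w_I/\sqrt{pq}$ while $c(\sigma)=O(q^{-2})$. Hence $G(0,\sigma)>0$.

In the remaining cases $\Gamma$ is symmetric. At $\sigma=1$, reflection in the diagonal permutes the resonant segments, preserves $\ell_I$ and $\omega_I$, and changes the sign of $z$. The inequality $\lfloor u-w\rfloor+\lfloor u+w\rfloor\le\lfloor2u\rfloor$ says that $-\psi(u-w)-\psi(u+w)\le1-\{2u\}$. Therefore
\begin{equation}\label{eq:symm}
G(r,1)\le\frac12\sum_I\ell_I\big(1-\{2\omega_Ir\}\big).
\end{equation}

Case (ii): the only segment has slope $-1$. Let $\omega$ be its frequency at $\sigma=1$. Take $\sigma^2=(n+1)/n$ and $\kappa=\sqrt{n(n+1)}$. Choosing $t=0$ shows
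\[
G(r,\sigma)\ge-\frac{w_I}\kappa\psi(\kappa\omega r)-c(\sigma).
\]
Since $c(\sigma)=O(n^{-2})$, we may fix $n$ with $w_I/2\kappa>c(\sigma)$. As $\kappa$ is irrational, we can choose $r$ with $\{2\omega r\}$ arbitrarily near $1$ and $\{\kappa\omega r\}$ arbitrarily near $0$. Then $G(r,\sigma)>G(r,1)$ by \eqref{eq:symm}.

Case (iii): some segment has slope $-m\ne-1$. By symmetry we may take $m<1$. This segment lies in $\{y\ge x\}$, and so $z=(mx-y)/Y_I$ is negative on it. Thus the numbers $\epsilon_I=\langle\sgn z\rangle_I$ include the value $-1$.

Suppose \eqref{eq:necessary} holds, and let $\eta\searrow0$. By \eqref{eq:symm}, $G(-\eta,1)\to0$. For any $\sigma$, dominated convergence gives $R_\sigma(-\eta,\pm\sqrt\eta)\to\mp\frac12\sum_I\ell_I\epsilon_I$. Hence
\[
\Big|\sum_{I\text{ resonant at }\sigma}\ell_I\epsilon_I\Big|\le2c(\sigma)\qquad\text{for all }\sigma>0 .
\]
Take $\sigma^2=\beta/m$ with $\beta$ rational. The resonant segments are those for which $\rho_I=m_I/m$ is rational, and distinct segments have distinct $\rho_I$. Writing $H(p/q)=pq$ for a fraction in lowest terms, we obtain
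\[
\sum_I\frac{w_I\epsilon_I}{\sqrt{H(\rho_I\beta)}}=O\big((\beta-m)^2\big)\qquad\text{for rational $\beta$ near $m$.}
\]
By Lemma~\ref{le:gcd} in the appendix, every coefficient $w_I\epsilon_I$ in this sum vanishes. That is false for the segment of slope $-m$. \qed

\subsection*{Proof of Proposition~\ref{pr:norate}}
Let $\mathcal K$ be the set of planar convex bodies that are symmetric in both axes and have intercepts $\pm1$. It is compact in the Hausdorff metric. The strictly convex bodies are dense, as one sees by replacing the norm $\|x\|_K$ with $((1-\eta)\|x\|_K^2+\eta|x|^2)^{1/2}$. They form a $G_\delta$ set, since the bodies having a boundary segment of length at least $1/n$ form a closed set.

Let $\mathcal U_n$ be the set of bodies for which some $r>n$ has $|s-1|>\e(r)$ for all $s\in S(r)$. By Baire's theorem, it suffices to show $\mathcal U_n$ has dense interior. Polygons whose edges all have irrational slope are dense in $\mathcal K$, so we show each such polygon $K$ is interior to $\mathcal U_n$.

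By Case (i) above, Lemma~\ref{le:gain}(c) and Theorem~\ref{th:general}(a), there is a number $g>0$ with $\max_sE(r,s)\ge g$ for arbitrarily large $r$. On the other hand $E(r,s)\to0$ as $r\to\infty$ and $s\to1$, by Proposition~\ref{pr:counting}. Put $\eta=g/8$. Since $\area(\Gamma)\le1$, we can fix $r>n$ such that
\[
\max_{s'>0}N(r,s')>N(r+2\eta,s)\qquad\text{whenever }|s-1|\le\e(r+\eta).
\]
Every $K'$ close enough to $K$ satisfies $rK\subset(r+\eta)K'\subset(r+2\eta)K$. For such a body, none of these $s$ is optimal at radius $r+\eta$. Hence $K'\in\mathcal U_n$. \qed

\section{\bf Proof of Theorem~\ref{th:triangle} --- lattice points in right triangles}\label{sec:triangle}

Now $\Gamma$ is the single segment $x+y=1$. If $\sigma^2$ is irrational then $R_\sigma=0$. If $\sigma^2=p/q$ in lowest terms and $\omega=\sqrt{pq}$, then
\[
P(\sigma)=\frac1\omega,\qquad c(\sigma)=\frac{p+q}{2\omega}-1=\frac{(\sqrt p-\sqrt q)^2}{2\omega},\qquad R_\sigma(r,t)=\frac{\Psi(\omega r,\omega t)}\omega,
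\]
where $\Psi(u,v)=-\frac12\int_{-1}^1\psi(u-vz)\ud z$. Define a $1$-periodic, upper semicontinuous function by
\[
\Phi(\theta)=\begin{cases}\frac12-\theta,&0\le\theta\le\frac12,\\[3pt] (2\theta-1)(1-\theta)/(2\theta),&\frac12\le\theta<1.\end{cases}
\]
By inspection,
\begin{equation}\label{eq:Phi}
2\Phi(u)\le1-\{u\},\qquad\text{with equality only when }u\in\Z .
\end{equation}

\begin{lemma}[Averages of the sawtooth]\label{le:avg}
We have $\Psi(u,v)\le\Phi(u)$. If $\Psi(u_n,v_n)\to1/2$, then $\{u_n\}\to0$ and $v_n\to0$.
\end{lemma}

\begin{proof}
Let $\theta=\{u\}$. Then $\Psi(u,v)$ is the average over $0\le w\le|v|$ of
\[
\tfrac12-\theta+\tfrac12\big(\lfloor\theta-w\rfloor+\lfloor\theta+w\rfloor\big).
\]
If $\theta<1/2$, the sum of floors is at most $0$. If $\theta\ge1/2$, it equals $1$ when $\{w\}\in[1-\theta,\theta]$ and $0$ otherwise, and so its average is at most $(2\theta-1)/\theta$. This gives $\Psi\le\Phi$. The claim about $u_n$ follows from \eqref{eq:Phi}. Finally, $1/2-\Psi(u,v)$ is the average of $\{x\}$ over an interval of length $2|v|$, and hence is at least $\min\{|v|,1/4\}$.
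\end{proof}

\begin{lemma}[Tilting does not help at a peak]\label{le:peak}
Let $\sigma^2=p/q$, $r\to\infty$ and $s=\sigma e^\tau\to\sigma$. If $\liminf E(r,s)\ge\frac1{2\omega}-c(\sigma)$, then eventually $N(r,s)\le N(r,\sigma)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:counting}, $\Psi(\omega r,\omega t)\to1/2$. Hence $\{\omega r\}\to0$ and $r\tau\to0$. Each point counted by $N(r,s)$ eventually satisfies $pj+qk\le\omega re^{|\tau|}<\lfloor\omega r\rfloor+1$. Thus $pj+qk\le\omega r$, which means the point is counted by $N(r,\sigma)$.
\end{proof}

We need one estimate below the order $r$.

\begin{lemma}[Lower bound at every radius]\label{le:sqrt}
For all large $r$,
\[
\max_{s>0}N(r,s)\ge\tfrac12r^2-r+\tfrac1{32}\sqrt r .
\]
\end{lemma}

\begin{proof}
Let the $x$-intercept $a=r/s<r$ be an integer. Put $b=r^2/a$, $h=b-a$ and $\eta=\{h\}$. The triangle contains all points with $j+k\le a$. On the line $j+k=a+i$ with $i\ge1$, it contains those with $j\le a-ia/h$. Hence
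\begin{align}
N(r,s)&=\frac{a(a-1)}2+\sum_{1\le i\le h}\Big\lfloor a-\frac{ia}h\Big\rfloor\notag\\
&=\frac{r^2}2-\frac{a+b}2+\frac\eta2+\frac a{2h}\eta(1-\eta)-\sum_{1\le i\le h}\psi(-ia/h).\label{eq:exact}
\end{align}

It suffices to show that every sequence $r\to\infty$ has a subsequence on which the lemma holds. So assume $2r\to\theta$ modulo $1$, and fix an irrational $\kappa\in(1,2)$ with $\{\theta+\kappa\}\in(1/4,3/4)$. Take $a$ to be either $\lfloor r-\sqrt{\kappa r}\rfloor$ or the next integer. In both cases
\[
a+b-2r=(r-a)^2/a\to\kappa,\qquad h\sim2\sqrt{\kappa r},\qquad\eta=\{a+b\}\to\{\theta+\kappa\}.
\]
The function $a/h=a^2/(r^2-a^2)$ has derivative $2ar^2/(r^2-a^2)^2$ with respect to $a$, which tends to $1/2\kappa$ in this range. Thus the values of $a/h$ for our two choices differ by $1/2\kappa+o(1)$. After passing to a subsequence, one of them converges modulo $1$ to an irrational number. Use that choice.

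For each integer $k\ne0$ the geometric sum $\sum_{i\le h}e^{2\pi\sqrt{-1}\,kia/h}$ is then bounded. By Weyl's criterion, the last sum in \eqref{eq:exact} is $o(h)=o(\sqrt r)$. Therefore
\[
N(r,s)-\tfrac12r^2+r\ge\Big(\frac1{4\sqrt\kappa}\cdot\frac3{16}-o(1)\Big)\sqrt r,
\]
and $3/(64\sqrt2)>1/32$.
\end{proof}

\subsection*{Only the stated values occur}
Let $\sigma\in S(\infty)$. Theorem~\ref{th:general}(b) shows $\sigma^2=p/q$ with $|\sqrt p-\sqrt q|\le1$. Suppose equality holds, so that $c(\sigma)=1/2\omega$. Take $s_n\in S(r_n)$ with $r_n\to\infty$ and $s_n\to\sigma$. Then $E(r_n,s_n)\ge0$ for large $n$ by Lemma~\ref{le:sqrt}, and so $N(r_n,s_n)\le N(r_n,\sigma)$ by Lemma~\ref{le:peak}. For a fixed rational slope, \cite[Lemma 4]{MS} states that
\[
N(r,\sigma)=\frac{r^2}2-\frac{p+q-1+2\{\omega r\}}{2\omega}\,r+O(1).
\]
Here $p+q-1=2\omega$, and so $N(r,\sigma)\le r^2/2-r+O(1)$. This contradicts Lemma~\ref{le:sqrt}.

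\subsection*{Every stated value occurs}
Suppose $|\sqrt{p_0}-\sqrt{q_0}|<1$. Dividing by a common factor preserves this inequality, so assume $p_0,q_0$ are coprime. The hypothesis says that
\[
\rho=\frac{p_0+q_0-1}{\sqrt{p_0q_0}}<2 .
\]
We choose large radii that imitate the radius $\rho$.

Call a coprime pair $(p,q)$ \emph{tied} if $p+q-1=\rho\omega$, where $\omega=\sqrt{pq}$. The pair $(p_0,q_0)$ is tied. There are finitely many tied pairs, because $p+q\ge2\omega$ gives $\omega\le1/(2-\rho)$. Their values of $\omega$ are rational multiples of $1/\rho$, and so have a common integer multiple $T>0$. By Dirichlet's theorem, choose integers $k_n\to\infty$ such that $k_nT\sqrt i\to0$ modulo $1$ for every $i\in\N$. Let $r=r_n=\rho+k_nT$.

All tied pairs enclose the same number of points. Indeed, writing $r-\rho=l\omega$ with $l\in\N$, we have $\omega r=p+q-1+lpq$, and so
\begin{equation}\label{eq:tied}
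\begin{split}
N(r,\sqrt{p/q})&=\#\{(j,k)\in\Z_+^2:pj+qk<lpq\}\\
&=\frac{(lp+1)(lq+1)-(l+1)}2=\frac{r(r-\rho)}2 .
\end{split}
\end{equation}

We claim this count is maximal for all large $n$. If not, then along a subsequence there are $s_n\in S(r_n)$ with $N(r_n,s_n)>r_n(r_n-\rho)/2$ and $s_n\to\sigma\in(0,\infty)$. Then $E(r_n,s_n)\ge1-\rho/2>0$, and so $\sigma^2=p/q$ is rational. Since $\omega r_n\to\omega\rho$ modulo $1$, Proposition~\ref{pr:counting} and Lemma~\ref{le:avg} give
\[
1-\frac\rho2\le\frac{\Phi(\omega\rho)}\omega-c(\sigma),\qquad\text{that is,}\qquad p+q-\omega\rho\le2\Phi(\omega\rho).
\]
But $p+q\ge2\omega>\omega\rho$ and $p+q$ is an integer. Hence
\[
p+q-\omega\rho\ge1-\{\omega\rho\}\ge2\Phi(\omega\rho).
\]
Equality holds throughout. By \eqref{eq:Phi}, $\omega\rho$ is an integer and $p+q-\omega\rho=1$. Thus $(p,q)$ is tied, and $1-\rho/2=1/2\omega-c(\sigma)$. Lemma~\ref{le:peak} now gives $N(r_n,s_n)\le N(r_n,\sigma)$, which contradicts \eqref{eq:tied} and the choice of $s_n$.

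Therefore $\sqrt{p_0/q_0}\in S(r_n)$ for all large $n$. \qed

\section{\bf Proof of Theorem~\ref{th:pellipse}}\label{sec:pellipse}

Each intercept of the $p$-ellipse contributes an oscillating term of order $r^{1-1/p}$ to the count. Such terms are classical; see \cite{K88,R}. We show that both can be nearly maximized by a stretch factor within $O(r^{-1/2})$ of $1$, so that they offer almost no reward for stretching further.

\subsection*{The contribution of the intercepts}
By Lemma~\ref{le:bounded}, we may assume $s=e^\tau$ with $\tau$ bounded. Let $a=r/s$, $b=rs$, $f(x)=(1-x^p)^{1/p}$ and $\alpha=2^{-1/p}$. Splitting the curve at $(\alpha,\alpha)$, the identity in the proof of \cite[Proposition 11]{LL} gives
\[
N(r,s)=r^2\area(\Gamma)-\frac{a+b}2-\Sigma(a,b)-\Sigma(b,a)+O(1),
\]
where $\Sigma(a,b)=\sum_{0<j\le\alpha a}\psi(bf(j/a))$.

Put $\delta=r^{-1/3p}$. The function $|f''(x)|=(p-1)x^{p-2}(1-x^p)^{1/p-2}$ is increasing. By Theorem~\ref{th:vdC}, the terms with $j>\delta a$ contribute
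\[
O\big(r^{2/3}+r^{1/2}\delta^{-(p-2)/2}\big)=O(r^{2/3}).
\]
On $[0,\delta]$, the function $\psi(bf(x))$ has total variation $O(r\delta^p)=O(r^{2/3})$. The remaining terms may therefore be replaced by an integral:
\[
\Sigma(a,b)=a\int_0^\delta\psi\big(bf(x)\big)\ud x+O(r^{2/3}).
\]

Substitute $v=1-f(x)$, which runs from $0$ to $v_0\asymp r^{-1/3}$. Since $x=(1-(1-v)^p)^{1/p}$, the derivative $\mathrm dx/\mathrm dv$ equals $(pv)^{1/p-1}$ plus a function of bounded variation near $v=0$. Integration by parts shows that the latter contributes $O(1/b)$ to the integral. It also shows that extending the main part from $v_0$ to $\infty$ costs $O(v_0^{1/p-1}/b)=O(r^{-2/3})$. Thus
\[
-\Sigma(a,b)=ab^{-1/p}J(b)+O(r^{2/3}),\qquad J(\theta)=-\int_0^\infty\psi(\theta-u)(pu)^{1/p-1}\ud u,
\]
and so
\begin{equation}\label{eq:three}
N(r,s)=r^2\area(\Gamma)-r\cosh\tau+r^{1-1/p}\big(s^{-1-1/p}J(b)+s^{1+1/p}J(a)\big)+O(r^{2/3}).
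\end{equation}

The improper integral defining $J$ converges uniformly, and so $J$ is continuous and $1$-periodic with mean zero. The part with $u>1$ is Lipschitz in $\theta$, by an integration by parts. For $0\le\theta<1$, the part with $u<1$ equals $(p\theta)^{1/p}$ plus an affine function. Hence $J(\theta)>J(0)$ for small $\theta>0$. It follows that $J$ attains a positive maximum $J_*$ at some $\theta_*\in(0,1)$, and is Lipschitz near $\theta_*$.

\subsection*{Maximizing the count}
Let $C_p=2J_*$ and $N_*(r)=r^2\area(\Gamma)-r+C_pr^{1-1/p}$. The bracket in \eqref{eq:three} is at most $C_p(1+O(\tau^2))$, and $\cosh\tau\ge1+\tau^2/2$. So for large $r$,
\begin{equation}\label{eq:pupper}
N(r,s)\le N_*(r)-r\tau^2/4+O(r^{2/3}).
\end{equation}

Now let $b$ run through the points of $\theta_*+\Z$ in $[r,r+2\sqrt r]$, with $a=r^2/b$. The sum $a+b=2r+(b-r)^2/b$ increases in steps of size $O(r^{-1/2})$, by more than $1$ in total. So for one of these points $a\equiv\theta_*+O(r^{-1/2})$ modulo $1$. There $\tau=O(r^{-1/2})$, $J(b)=J_*$ and $J(a)=J_*+O(r^{-1/2})$. Hence $N(r,s)=N_*(r)+O(r^{2/3})$ by \eqref{eq:three}.

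Comparison with \eqref{eq:pupper} gives the formula for the maximal count, and shows $r\tau^2=O(r^{2/3})$ for every maximizer. \qed

\section{\bf Proof of Theorem~\ref{th:oscillator}}\label{sec:oscillator}

The eigenvalues are twice the numbers $s(j-\frac12)+s^{-1}(k-\frac12)$ with $j,k\in\N$. Let $\widetilde N(r,s)$ count those numbers that are at most $r$. In terms of the triangle counting function,
\[
\widetilde N(r,s)=N(r',s),\qquad r'=r+(s+s^{-1})/2 .
\]
When $r\to\infty$ and $s=\sigma e^\tau\to\sigma$, Proposition~\ref{pr:counting} gives
\begin{equation}\label{eq:osc}
\widetilde N(r,s)=r^2/2+rR_\sigma(r',t)+o(r),\qquad t=r'\sinh\tau .
\end{equation}
Also, the midpoint rule underestimates the integral of a convex function, and so for all $r,s>0$,
\begin{equation}\label{eq:oscbound}
\widetilde N(r,s)=\sum_{j\ge1}\Big\lfloor\big(rs-s^2(j-\tfrac12)\big)_++\tfrac12\Big\rfloor\le\frac{r^2}2+\frac r{2s}+\frac14 .
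\end{equation}

Fix odd primes $p_0>q_0$, and let $m=p_0q_0$ and $\sigma_0=\sqrt{p_0/q_0}$. By the prime number theorem such values $\sigma_0$ are dense in $[1,\infty)$. So it suffices to show $\sigma_0$ is a cluster point.

\subsection*{Choosing the radii}
Take $r=\nu/\sqrt m$, where $\nu=(p_0+q_0)/2+lm$ and $l\in\N$. Square roots of distinct squarefree integers are linearly independent over $\Q$ \cite{B}. Hence so are the numbers $1$ and $\sqrt{md}$, for squarefree $d<m$. By Kronecker's theorem we may let $l\to\infty$ along a sequence for which
\begin{equation}\label{eq:kron}
r\sqrt d\to-\eta\pmod1\quad\text{for all squarefree }d<m,\qquad\text{where }\eta=\frac1{4\sqrt m}.
\end{equation}

For a factorization $m=pq$, let $C_{p,q}(\nu)=\widetilde N(\nu/\sqrt m,\sqrt{p/q})$. It counts the pairs $(j,k)$ for which the integer $p(j-\frac12)+q(k-\frac12)$ is at most $\nu$. Shifting $j$ by $q$ shows, for every integer $\nu\ge0$, that
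\[
C_{p,q}(\nu+m)-C_{p,q}(\nu)=\sum_{j=1}^q\Big\lfloor\frac{\nu+m+(p+q)/2-pj}q\Big\rfloor=\nu+\frac{m+1}2 .
\]
This increment does not depend on the factorization. At $\nu=(p_0+q_0)/2$ we have $C_{p_0,q_0}=1$ and $C_{m,1}=0$. Hence at all our radii,
\begin{equation}\label{eq:plusone}
\widetilde N(r,\sigma_0)=\widetilde N(r,\sqrt m)+1 .
\end{equation}

\subsection*{Identifying the limit}
Let $n=\widetilde N(r,\sigma_0)$ and $s=s(n)$. The $n$-th eigenvalue at $s$ is no larger than at $\sigma_0$, and so by \eqref{eq:osc},
\begin{equation}\label{eq:beat}
\widetilde N(r,s)\ge\widetilde N(r,\sigma_0)=\frac{r^2}2+\frac r{2\sqrt m}+o(r).
\end{equation}
Thus $s$ is bounded, by \eqref{eq:oscbound}. Pass to a subsequence with $s=\sigma e^\tau\to\sigma\ge1$. By \eqref{eq:osc}, $\liminf R_\sigma(r',t)\ge1/(2\sqrt m)=2\eta$. Hence $\sigma^2=p/q$ is rational, with $pq\le m$.

Suppose $pq<m$, and write $\omega=\sqrt{pq}=i\sqrt d$ with $d$ squarefree. By \eqref{eq:kron}, the number $\omega r'=\omega r+(p+q)/2+o(1)$ tends modulo $1$ to either $1-i\eta$ or $\frac12-i\eta$, where $0<i\eta<1/4$. At both points $\Phi\le i\eta$. Lemma~\ref{le:avg} gives $\limsup R_\sigma(r',t)\le\eta$, a contradiction.

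Thus $pq=m$ and $\Psi(\omega r',\omega t)\to1/2$. By Lemma~\ref{le:avg}, $r\tau\to0$. Each pair counted by $\widetilde N(r,s)$ then satisfies
\[
p(j-\tfrac12)+q(k-\tfrac12)\le\nu e^{|\tau|}<\nu+1
\]
for large $r$, and so $\widetilde N(r,s)\le\widetilde N(r,\sigma)$. By \eqref{eq:plusone} and \eqref{eq:beat}, $\sigma\ne\sqrt m$. Hence $\sigma=\sigma_0$. \qed

\smallskip
The argument used only \eqref{eq:beat}, and so it applies equally to maximizers of $\widetilde N(r,\cdot)$. This proves the case of order zero in \cite[Conjecture 1.5(ii)]{La}.

\appendix

\section{\bf The van der Corput sum}

Section~\ref{sec:pellipse} used the following theorem of van der Corput, in the form given by Kr\"atzel \cite[Korollar zu Satz 1.5]{K00}; see also \cite[Appendix A]{LL}.

\begin{theorem}\label{th:vdC}
If $h\in C^2[a,b]$ and $h''$ is monotonic and nonzero, then
\[
\Big|\sum_{a<n\le b}\psi\big(h(n)\big)\Big|\le6\int_a^b|h''|^{1/3}\ud t+175\max_{[a,b]}|h''|^{-1/2}+2 .
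\]
\end{theorem}

\section{\bf An arithmetic lemma}

Recall $H(a/b)=ab$ for coprime $a,b\in\N$, and write $\Q_+$ for the positive rationals.

\begin{lemma}\label{le:gcd}
Let $g:\Q_+\to\R$ be absolutely summable, and put
\[
D(\beta)=\sum_{\rho\in\Q_+}\frac{g(\rho)}{\sqrt{H(\rho\beta)}},\qquad\beta\in\Q_+ .
\]
If $D(\beta)=O((\beta-m)^2)$ for $\beta$ near some real number $m>0$, then $g=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $D(1)=0$.} Fix $y\in\N$ and let $W=y!$. Let $Q$ be large and $R=\lfloor Q^{1/3}\rfloor$. Implied constants in this step may depend on $m$, $y$ and the constant in the hypothesis. Choose a prime $q\in(Q,2Q]$ uniformly at random; there are $\gg Q/\log Q$ of them. Then choose $p$ uniformly from the first $R$ integers that exceed $mq$ and are congruent to $1$ modulo $W$.

We have $0<p/q-m\le WR/Q$. So for large $Q$ the fraction $p/q$ is not an integer, and hence is in lowest terms. By hypothesis,
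\begin{equation}\label{eq:small}
\sum_\rho g(\rho)X_\rho=\sqrt{pq}\,D(p/q)=O(Q^{-1/3}),\qquad\text{where }X_{a/b}=\frac{\gcd(a,q)\gcd(b,p)}{\sqrt{ab}} .
\end{equation}
If $a,b\le y$ then $X_{a/b}=(ab)^{-1/2}$. We claim that for large $Q$ the expectation satisfies $\mathbb E X_\rho\le C$ for all $\rho$, with $C$ an absolute constant. Granting this, \eqref{eq:small} gives
\[
|D(1)|\le(C+1)\sum_{\max\{a,b\}>y}|g(a/b)|,
\]
and letting $y\to\infty$ finishes the step.

To prove the claim, note that
\[
X_{a/b}\le Y+1_{q\mid a}\,\frac q{\sqrt a}\,Y,\qquad\text{where }Y=\frac{\gcd(b,p)}{\sqrt b}\le\sum_{k\mid b}\frac k{\sqrt b}\,1_{k\mid p}.
\]
Given $q$, the probability that $k\mid p$ is at most $1/k+1/R$, and is zero when $k>3mQ$. In particular $\mathbb P(k\mid p)\le2/k$ for $k\le R$. Any fixed integer can occur as $p$ for only $O(R)$ choices of $q$, and so occurs with probability $O(Q^{-1}\log Q)$. Hence for $k>R$ and large $Q$,
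\[
\mathbb P(k\mid p)=O(k^{-1}\log Q)\le k^{-0.9}.
\]
Writing $\mathsf d(b)$ for the number of divisors, we get $\mathbb EY\le2\mathsf d(b)b^{-0.4}$, which is bounded by an absolute constant.

Next, every divisor $k\le3mQ$ of $b$ satisfies $k\le(3mQ)^{0.6}b^{0.4}$. Thus
\[
\mathbb E(Y\mid q)\le\mathsf d(b)b^{-1/2}+R^{-1}(3mQ)^{0.6}\,\mathsf d(b)b^{-0.1}=O(Q^{1/3}).
\]
If $a$ is divisible by exactly $i\ge1$ primes $q\in(Q,2Q]$, then the sum of $q/\sqrt a$ over those primes is at most $2iQ^{1-i/2}\le2\sqrt Q$. So the second term in the bound for $X_{a/b}$ has expectation $O(Q^{-1/6}\log Q)$, uniformly in $a$ and $b$. The claim follows.

\emph{Step 2: $D=0$.} For $\beta_0\in\Q_+$, the function $\beta\mapsto D(\beta_0\beta)$ has the same form as $D$, with coefficients $g(\rho/\beta_0)$. It satisfies the hypothesis at $m/\beta_0$. Hence $D(\beta_0)=0$ by Step 1.

\emph{Step 3: $g=0$.} We use the Poisson integral representation of GCD sums due to Aistleitner, Berkes and Seip \cite{ABS}. The characters $\chi$ of the multiplicative group $\Q_+$ form a product of circles, one for each prime $q$. Put the Poisson measure with parameter $q^{-1/2}$ on the $q$-th circle, and let $\mu$ be the product measure. Then $\mu$ has full support and $\int\chi(\rho)\ud\mu(\chi)=H(\rho)^{-1/2}$. The function $\widehat g(\chi)=\sum_\rho g(\rho)\chi(\rho)$ is continuous, and
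\[
\int|\widehat g|^2\ud\mu=\sum_\rho g(\rho)D(1/\rho)=0 .
\]
Hence $\widehat g=0$, and so $g=0$.
\end{proof}

\end{document}
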